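\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pt}{\widetilde{\mathbb P}}
\newcommand{\Et}{\widetilde{\mathbb E}}
\newcommand{\Em}{\mathbb E^{m}}
\newcommand{\T}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathbf e}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Spatial CLT with an arbitrary branching mechanism]{Spatial CLT for the supercritical Ornstein-Uhlenbeck superprocess with an arbitrary branching mechanism}
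\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatial fluctuations of the supercritical Ornstein-Uhlenbeck superprocess, assuming only that the branching mechanism has finite mean. Conditionally on the total mass process, they always behave like an explicit sum of independent variables. We deduce that a central limit theorem holds for all square-integrable test functions \emph{if and only if} the mechanism is in the domain of attraction of a stable law. Every index $p\in[1,2]$ occurs, including the Cauchy case, where the $L\log L$ condition may fail. For each of the three regimes known for quadratic branching we find the exact condition under which it persists. In the fast regime we prove almost sure convergence under this condition.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model}
Let $\{\T_t\}_{t\ge0}$ be the Ornstein-Uhlenbeck semigroup on $\R^d$, generated by $\frac12\sigma^2\Delta-\mu x\circ\nabla$ with $\sigma,\mu>0$. Let $\varphi$ be its invariant Gaussian law. We consider a branching mechanism
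\begin{equation}\label{eq:psi}
\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_0^\infty(e^{-\lambda y}-1+\lambda y)\,\pi(dy),
\end{equation}
where $\alpha>0$, $\beta\ge0$, $\int(y\wedge y^2)\pi(dy)<\infty$ and $(\beta,\pi)\neq(0,0)$. This is the general non-linear supercritical mechanism with finite mean. The superprocess $\{X_t\}_{t\ge0}$ starts from a non-zero, finite, compactly supported measure $\nu$. It is determined by
\[
\E e^{-\ip{X_t}f}=e^{-\ip\nu{u_f(\cdot,t)}},\qquad u_f(\cdot,t)=\T_tf-\int_0^t\T_s[\psi(u_f(\cdot,t-s))]\,ds,
\]
for bounded measurable $f\ge0$. We write $|X_t|$ for its total mass.

\subsection{Results}
For $\pi=0$, Mi\l o\'s \cite{M} showed that the fluctuations $\ip{X_t}f-|X_t|\ip\varphi f$ have three types of behavior, according to the sign of $\alpha-2\mu$. He asked what happens without a second moment. We answer this for every mechanism \eqref{eq:psi}. The answer is expressed through the truncated second moment
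\[
U(x):=2\beta+\int_0^\infty(y\wedge x)^2\,\pi(dy).
\]
Any non-trivial limit in the CLT is strictly stable, and \emph{the CLT holds for all test functions if and only if $U$ is regularly varying} (Theorem \ref{thm:class}). The limits are computed in Theorems \ref{thm:slow} and \ref{thm:crit}. For a function $f$ with a non-zero linear Hermite component, the three regimes of \cite{M} have the following exact ranges.
\begin{description}
\item[Small growth rate $\alpha<2\mu$] The limit is Gaussian if and only if $U$ is slowly varying.
\item[Critical growth rate $\alpha=2\mu$] The limit is Gaussian if and only if $\int_1^xU(y)\,dy/y$ is slowly varying. This is a strictly weaker condition.
\item[Large growth rate $\alpha>2\mu$] The fluctuations divided by $e^{(\alpha-\mu)t}$ converge if and only if $\int_1^\infty y^{\alpha/(\alpha-\mu)}\pi(dy)<\infty$. For the test functions of \cite{M} the convergence is then almost sure, as was conjectured there for $\pi=0$ (Theorem \ref{thm:fast}).
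\end{description}
Behind these statements is Theorem \ref{thm:quenched}, which needs no assumption on $\psi$ and does not distinguish between regimes.

\subsection{Comments}
The three regimes were found for the branching Ornstein-Uhlenbeck process in \cite{AM}. Ren, Song and Zhang \cite{RSZ} extended \cite{M} to $\int y^2\pi(dy)<\infty$, treated all Hermite levels, and found the fluctuations around the martingale limits. With a second moment, more general superprocesses are treated in \cite{RSZ2,Y}.

With infinite variance, the total mass of a Galton-Watson process was studied by Heyde \cite{H}. Marks and Mi\l o\'s \cite{MM} treated the branching Ornstein-Uhlenbeck process with a particular heavy-tailed offspring law, and proved almost sure convergence in its fast regime. The strongest results for our model that we know are those of Ren, Song, Sun and Zhao \cite{RSSZ1,RSSZ2}. They assume Grey's condition and
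\begin{equation}\label{eq:RSSZ}
\int_1^\infty y^{p+\delta}\,\big|\pi(dy)-Cy^{-1-p}dy\big|<\infty\quad\text{for some }p\in(1,2),\ C,\delta>0.
\end{equation}
They prove stable CLTs for test functions of polynomial growth, and almost sure convergence in the fast regime for twice differentiable ones. They also raise the problem of more general mechanisms. For finitely many types, the sufficiency of a moment condition like the one in Theorem \ref{thm:fast} is due to Barczy, Palau and Pap \cite{BPP}.

Our method is to condition on the whole path of the total mass. The normalized process is then of Fleming-Viot type. This observation goes back to Perkins \cite{P} and, with jumps, to Donnelly and Kurtz \cite{DK}; see also \cite{B7}. Its use here is that all heavy tails are absorbed in the conditioning, so $L^2$ calculations are available for every $\psi$.

Section \ref{sec:not} fixes notation and Section \ref{sec:res} states the results. The proofs occupy Sections \ref{sec:pre}--\ref{sec:fast} and the Appendix.

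\section{Preliminaries and notation}\label{sec:not}

We write $\ip\nu f=\int f\,d\nu$, $\av f=\ip\varphi f$ and $\T^\alpha_t=e^{\alpha t}\T_t$. The norm of $L^2(\varphi)$ is $\|\cdot\|$, and $\mathcal C$ is the set of continuous functions of at most polynomial growth. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. Tightness and boundedness of families indexed by $t$ refer to $t\to\infty$. For regular variation we refer to \cite{BGT}.

Every $f\in L^2(\varphi)$ is an orthogonal sum $\sum_{k\ge0}f_k$ of polynomials with $\T_tf_k=e^{-k\mu t}f_k$, and $f_0=\av f$. We call $k$ the \emph{level} of $f_k$. Mehler's formula gives
\begin{equation}\label{eq:density}
\nu\T_s\lesssim\varphi,\qquad s\ge1,
\end{equation}
so $\ip{X_t}f$ is well defined for $t\ge1$.

Put $\bar\pi(y)=\pi((y,\infty))$, so that $U(x)=2\beta+2\int_0^xy\bar\pi(y)dy$, and let
\[
h(\lambda):=\lambda^2U(1/\lambda)=2\beta\lambda^2+\int\big((\lambda y)^2\wedge1\big)\pi(dy).
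\]
The function $h$ is continuous and non-decreasing, $h(x\lambda)\le(1\vee x^2)h(\lambda)$, and $\lambda^2\lesssim h(\lambda)=o(\lambda)$ as $\lambda\to0$. By Fubini's theorem, for $q\ge1$,
\begin{equation}\label{eq:moment}
\int_0^1h(\lambda)\lambda^{-1-q}d\lambda<\infty\iff q<2\ \text{ and }\int_1^\infty y^q\pi(dy)<\infty.
\end{equation}
If $h$ is regularly varying at $0$, its index $p$ lies in $[1,2]$. For $p=2$ this means that $U$ is slowly varying. For $p<2$ it means that $\bar\pi$ is regularly varying with index $-p$.

Let $m_t=|X_t|$ and $Ext=\{m_t\to0\}$. The next fact is due to Grey \cite{G}; a proof is recalled in the Appendix.

\begin{fact}\label{f:norming}
There is a positive $C^1$ function $c$ with $c'/c\to\alpha$ such that $m_t/c(t)$ converges a.s.\ to a finite limit $V$. We have $\{V>0\}=Ext^c$ a.s., and this event has positive probability. Under the $L\log L$ condition $\int_1^\infty y\log y\,\pi(dy)<\infty$ we may and do take $c(t)=e^{\alpha t}$.
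\end{fact}

We put $\Pt=\PP(\cdot\,|\,Ext^c)$ and $Z_t=X_t/m_t$. Under $\Pt$ the ratio $m_t/c(t)$ is a.s.\ bounded away from $0$ and $\infty$. For $k\ge1$ let $q_k=\alpha/(\alpha-k\mu)$ if $k\mu<\alpha$, and $q_k=\infty$ otherwise. The set of \emph{fast levels} is
\[
K:=\Big\{k\ge1:\ q_k<2,\ \int_1^\infty y^{q_k}\pi(dy)<\infty\Big\}.
\]
It is a finite, possibly empty, initial segment of $\{1,2,\dots\}$.

\begin{fact}\label{f:mart}
For $k\in K$ the limit $N(f_k):=\lim_{t\to\infty}e^{k\mu t}\ip{Z_t}{f_k}$ exists $\Pt$-a.s.
\end{fact}

This is proved in Section \ref{sec:pre}. From now on $f\in L^2(\varphi)$ is non-constant. We study
\[
R_t:=\ip{Z_t}f-\av f-\sum_{k\in K}e^{-k\mu t}N(f_k),\qquad S_t:=|X_t|R_t .
\]
If $f$ has no fast component, then $S_t=\ip{X_t}f-|X_t|\av f$. Otherwise $S_t$ is what remains after removing the terms that converge. We associate with $f$ the kernel
\[
g_u:=\T_u\Big(f-f_0-\sum_{k\in K}f_k\Big)\quad(u\ge0),\qquad g_u:=-\sum_{k\in K}e^{-k\mu u}f_k\quad(u<0).
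\]

\section{Results}\label{sec:res}

\subsection{Arbitrary growth and branching}
Let $\M=\sigma(m_s:s\ge0)$. On $Ext^c$ put $\rho_s=\Delta m_s/m_s$ and
\[
Q(ds):=\frac{2\beta}{m_s}\,ds+\sum_r\rho_r^2\,\delta_r(ds),\qquad \vs_t^2:=\int_0^\infty\|g_{t-s}\|^2\,Q(ds).
\]
Attach to the jump times $s$ of $m$ independent points $\xi_s$ with law $\varphi$, and let $\mathsf n$ be an independent standard normal variable. Then
\[
A_t:=\sum_s\rho_s\,g_{t-s}(\xi_s)+\Big(2\beta\int_0^\infty\|g_{t-s}\|^2\frac{ds}{m_s}\Big)^{1/2}\mathsf n
\]
is, given $\M$, a sum of independent centered variables with total variance $\vs_t^2$.

\begin{thm}\label{thm:quenched}
For every mechanism \eqref{eq:psi} and every non-constant $f\in L^2(\varphi)$, the Prokhorov distance between the conditional laws of $R_t/\vs_t$ and $A_t/\vs_t$ given $\M$ tends to $0$ in $\Pt$-probability.
\end{thm}

We say that \emph{$f$ obeys the CLT} if, for some deterministic $b_t>0$, the pair $(|X_t|/c(t),\,S_t/b_t)$ converges in law under $\Pt$ and the second coordinate of the limit is not a.s.\ zero. Our main result is

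\begin{thm}\label{thm:class}
Let $\psi$ be any mechanism \eqref{eq:psi}.
\begin{enumerate}
\item[(a)] If $f$ obeys the CLT, the limit is $(V,V^{1/p}\zeta)$, where $p\in[1,2]$ and $\zeta$ is a non-degenerate strictly $p$-stable variable independent of $V$.
\item[(b)] All non-constant $f\in L^2(\varphi)$ obey the CLT if and only if $h$ is regularly varying at $0$.
\item[(c)] Suppose that $\alpha=2k\mu$ and $f_k\ne0$ for some $k$. Then $f$ obeys the CLT with Gaussian $\zeta$ if and only if $\int_1^xU(y)\,dy/y$ is slowly varying. Any other non-constant $f$ obeys the CLT with Gaussian $\zeta$ if and only if $U$ is slowly varying.
\end{enumerate}
\end{thm}

\subsection{Non-critical growth}
Let $\ee(z)=e^{iz}-1-iz$. For $g\in L^2(\varphi)$, centered if $p=1$, put
\[
\Gamma_p(g):=\frac{p(2-p)}2\int_0^\infty\av{\ee(zg)}\,z^{-1-p}dz\quad(1\le p<2),\qquad\Gamma_2(g):=-\frac12\|g\|^2 .
\]

\begin{thm}\label{thm:slow}
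Let $h$ be regularly varying at $0$ with index $p\in[1,2]$, and let $a$ be a regularly varying function with $xh(1/a(x))\to1$ as $x\to\infty$. Assume that $f_k=0$ if $q_k=p$. Then under $\Pt$
\[
\Big(\frac{|X_t|}{c(t)},\frac{S_t}{a(|X_t|)}\Big)\to^d(V,\zeta),\qquad\log\E e^{i\theta\zeta}=\int_\R e^{-\alpha u}\,\Gamma_p(\theta e^{\alpha u}g_u)\,du,
\]
with $\zeta$ independent of $V$. If $p>1$, this holds jointly with $(|X_t|-e^{\alpha t}V)/a(|X_t|)\to^d\zeta'$, where $(\zeta,\zeta')$ is independent of $V$ and
\[
\log\E e^{i\theta\zeta+i\eta\zeta'}=\int_\R e^{-\alpha u}\,\Gamma_p\big(e^{\alpha u}(\theta g_u-\eta1_{u<0})\big)\,du .
\]
\end{thm}

In particular $\zeta$ and $\zeta'$ are independent if $p=2$ or if $f$ has no fast component.

\subsection{Critical growth}
For a level $k$ with $q_k\le2$ let
\[
I_k(x):=\int_1^xU(y)y^{q_k-3}dy\quad(k\notin K),\qquad I_k(x):=\int_x^\infty U(y)y^{q_k-3}dy\quad(k\in K).
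\]
By Karamata's theorem, $I_k$ is slowly varying whenever $h$ is regularly varying with index $q_k$.

\begin{thm}\label{thm:crit}
Assume that $f_k\ne0$, that $p:=q_k\le2$, and that $I_k$ is slowly varying. Let $a_k$ be a regularly varying function with $xI_k(a_k(x))\sim a_k(x)^p$. Then under $\Pt$
\[
\Big(e^{-\alpha t}|X_t|,\frac{S_t}{a_k(|X_t|)}\Big)\to^d(V,\zeta),\qquad\log\E e^{i\theta\zeta}=\frac p\alpha\,\Gamma_p(\pm\theta f_k),
\]
where the sign is $-$ for $k\in K$ and $+$ for $k\notin K$, and $\zeta$ is independent of $V$. If moreover $h$ is regularly varying with index $p$, this holds jointly with the convergence to $\zeta'$ of Theorem \ref{thm:slow}, and $V,\zeta,\zeta'$ are independent.
\end{thm}

\subsection{Fast growth}

\begin{thm}\label{thm:fast}
Let $\kappa=\min\{k\ge1:f_k\ne0\}$. The family
\[
e^{-(\alpha-\kappa\mu)t}\big(\ip{X_t}f-|X_t|\av f\big)
\]
is tight under $\Pt$ if and only if $\kappa\in K$. In that case it converges in $\Pt$-probability to $VN(f_\kappa)$, which is not a.s.\ zero. If $f\in\mathcal C$, the convergence is almost sure.
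\end{thm}

\subsection{Discussion and remarks}

\begin{rem}
Under a second moment, or under \eqref{eq:RSSZ}, Theorems \ref{thm:slow} and \ref{thm:crit} give the CLTs for $\ip{X_t}f$ of \cite{M,RSZ,RSSZ1,RSSZ2}, with the variances of \cite{M} corrected as in \cite{RSZ}. In \cite{RSZ,RSSZ1,RSSZ2} a fast level is centered at $e^{(\alpha-k\mu)t}VN(f_k)$. This differs from our centering by $e^{-k\mu t}(|X_t|-e^{\alpha t}V)N(f_k)$, which is negligible.
\end{rem}

\begin{rem}
Take $\pi(dy)=y^{-1-p}(\log y)^{-r}1_{y>e}\,dy$. If $p=1$ and $r>1$, the limit is a Cauchy law and $a(x)\asymp x(\log x)^{-r}$, although the $L\log L$ condition fails for $r\le2$. If $p=q_k<2$, the critical norming is of order $(t^{1-r}|X_t|)^{1/p}$ for $r\ne1$ and $(|X_t|\log t)^{1/p}$ for $r=1$. The level $k$ is fast exactly when $r>1$.

Theorem \ref{thm:crit} also applies outside all domains of attraction. Examples are $\pi=\sum_{j\ge1}2^{-jp}\delta_{2^j}$ with $p=q_k<2$, and $\pi=\sum_{j\ge1}2^je^{-2j^2}\delta_{e^{j^2}}$ with $q_k=2$. So a single function may obey the CLT although $h$ is not regularly varying.
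\end{rem}

\begin{rem}
For a single $f$ and a non-Gaussian limit, the necessary and sufficient condition that we obtain is the analytic one of Proposition \ref{p:crit}(b); we do not reduce it to a condition on $\pi$ alone. We do not treat space-dependent branching or functional limit theorems.
\end{rem}

\section{Proof preliminaries}\label{sec:pre}

\subsection{The martingale measure}
We use the standard description of $X$ from \cite{EKR} and \cite[Chapter 7]{L}. The process is c\`adl\`ag, with usual filtration $(\F_t)$. Its jumps have the form $y\delta_x$, and the jump measure $J(ds,dx,dy)$ has compensator $ds\,X_{s-}(dx)\pi(dy)$. Let $\tilde J$ be the compensated measure. There is a continuous orthogonal martingale measure $M^c$ with intensity $2\beta\,ds\,X_s(dx)$ such that, with $M=M^c+\int y\,\tilde J(\cdot,\cdot,dy)$,
\begin{equation}\label{eq:green}
\ip{X_t}f=\ip{X_r}{\T^\alpha_{t-r}f}+\int_r^t\!\!\int\T^\alpha_{t-s}f(x)\,M(ds,dx)\quad\text{a.s.}
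\end{equation}
This holds for bounded continuous $f$ and, by approximation, for $f\in\mathcal C$.

If $w\ge0$ is a polynomial, $\ip{X_s}w$ is a linear combination of martingales multiplied by exponentials. Hence it is locally bounded along rationals, and so everywhere by lower semicontinuity. By uniform integrability, $s\mapsto\ip{X_s}f$ is c\`adl\`ag for every $f\in\mathcal C$.

\subsection{Conditioning on the total mass}
Let $(\G_s)$ be the right-continuous filtration generated by $\F_s\vee\M$. Let $\Em$ denote expectation under a regular conditional law given $\M$, on $Ext^c$. At a jump time $s$ of $m$ we write $\Delta X_s=\Delta m_s\,\delta_{x_s}$. These times are $\G_0$-measurable, hence predictable for $(\G_s)$.

\begin{fact}\label{f:cond}
Under $\Pt$ the following hold.
\begin{enumerate}
\item[(a)] At a jump time $s$, the law of $x_s$ given $\G_{s-}$ is $Z_{s-}$.
\item[(b)] Let $F\in L^2(\varphi)$ and $F_s=\T_{T-s}F$. The process $Y_s=\ip{Z_s}{F_s}$, $1\le s\le T$, has a version which is a square-integrable $(\G_s)$-martingale under $\Em$. Its jumps are $\rho_s(F_s(x_s)-\ip{Z_{s-}}{F_s})$, and its continuous part has bracket $2\beta\Var_{Z_s}(F_s)\,ds/m_s$.
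\item[(c)] For $s\ge1$ we have $\Em\ip{Z_s}{|F|}\lesssim\av{|F|}$. If $F$ has no component of level less than $k$, where $k\ge1$, then
\[
\Em\ip{Z_s}F^2\lesssim\|F\|^2\eps_k(s)^2,\qquad\eps_k(s)^2:=e^{-2k\mu s}+\int_{[0,s]}e^{-2k\mu(s-r)}Q(dr).
\]
For $s>1$ the same bounds hold for $Z_{s-}$.
\end{enumerate}
\end{fact}

\begin{proof}
First let $F$ be bounded and continuous, and stop all processes at $\tau_n=\inf\{s:m_s<1/n\}$. By \eqref{eq:green}, $Y$ is the ratio of the martingales $e^{-\alpha s}\ip{X_s}{F_s}$ and $e^{-\alpha s}m_s$. It\^o's formula gives
\[
dY_s=\int\frac{F_s(x)-Y_s}{m_s}\,M^c(ds,dx)+\iint\frac{y\,(F_s(x)-Y_{s-})}{m_{s-}+y}\,\tilde J(ds,dx,dy).
\]
There is no drift, because $F_s-Y_{s-}$ has zero integral against $X_{s-}$. Both terms are square-integrable martingales, since $m\,y^2/(m+y)^2\le y\wedge(y^2/m)$.

Let $\Xi=\exp(-\sum_j\lambda_jm_{t_j})$ be a finite product with $\lambda_j\ge0$. Between consecutive $t_j$, the martingale $\Xi_s=\E(\Xi|\F_s)$ is a constant multiple of $e^{-v(s)m_s}$, with $v$ deterministic and $C^1$. Thus it is an integral against $M^c$ and $\tilde J$ of integrands which do not depend on $x$. Its predictable covariation with either term $L$ of $Y$ therefore vanishes. Hence $\E[\Xi(L_t-L_s)1_B]=0$ for $B\in\F_s$. By the monotone class theorem, $L$ is a $(\G_s)$-martingale.

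The same argument applies to $\sum_{r\le s}1_{\Delta m_r>\eps}(F(x_r)-\ip{Z_{r-}}F)$, which gives (a). On $Ext^c$ we have $\tau_n=\infty$ for large $n$, and these events belong to $\M$. So (b) holds on $[0,T]$ for bounded continuous $F$.

In particular the mean measure of $Z_s$ under $\Em$ is $Z_0\T_s$. By path regularity this holds for all $s$ simultaneously, and for $Z_{s-}$ too. Now \eqref{eq:density} gives the first bound of (c). It implies $\Em\ip{Z_s}F^2\lesssim\|F\|^2$, so (b) extends to $L^2(\varphi)$ by density. Finally (a) and (b) give
\[
\Em\ip{Z_s}F^2=\Em\ip{Z_1}{\T_{s-1}F}^2+\int_{(1,s]}\Em\Var_{Z_{r-}}(\T_{s-r}F)\,Q(dr),
\]
and $\|\T_uF\|\le e^{-k\mu u}\|F\|$. This is the second bound. To obtain it for all $s$ and for $Z_{s-}$, pass to the limit from rational times for a countable dense set of bounded continuous functions, and then use density again.
\end{proof}

\subsection{Martingales}

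\begin{fact}\label{f:Q}
$\Pt$-a.s., $\int_0^\infty e^{2k\mu s}Q(ds)$ is finite for $k\in K\cup\{0\}$ and infinite for all other $k\ge1$.
\end{fact}

\begin{proof}
Put $l_s=e^{k\mu s}/c(s)$. On $Ext^c$ the integral is finite if and only if
\[
2\beta\int_0^\infty l_s^2m_s\,ds+\sum_s\big((l_s\Delta m_s)^2\wedge1\big)<\infty.
\]
An increasing process with bounded jumps has a finite limit a.s.\ exactly when its compensator does. Here the compensator is $\int m_sh(l_s)ds$. So the condition is $\int_0^\infty c(s)h(l_s)ds<\infty$.

For $k=0$, substitute $\lambda=1/c(s)$ and use \eqref{eq:moment} with $q=1$. Let $k\ge1$. Since $c(s)=e^{(\alpha+o(1))s}$, the condition implies $\int_0^\infty e^{(\alpha-\eps)s}h(e^{-(\alpha-\mu+\eps)s})ds<\infty$ for every $\eps>0$. By \eqref{eq:moment}, $\pi$ then has a moment of order greater than $1$ at infinity. The same is true if $k\in K$. We may therefore assume $c(s)=e^{\alpha s}$. The integral is now infinite if $k\mu\ge\alpha$. Otherwise it is a multiple of the integral in \eqref{eq:moment} with $q=q_k$.
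\end{proof}

\begin{proof}[Proof of Fact \ref{f:mart}]
By Facts \ref{f:cond} and \ref{f:Q}, $e^{k\mu t}\ip{Z_t}{f_k}$, $t\ge1$, is an $L^2$-bounded martingale under $\Em$.
\end{proof}

\subsection{The kernel}

\begin{fact}\label{f:kernel}
\begin{enumerate}
\item[(a)] The set $\mathcal K=\{g_u/\|g_u\|:g_u\ne0\}$ is relatively compact in $L^2(\varphi)$. Hence $\{g^2:g\in\mathcal K\}$ is uniformly integrable, and $\varphi(|g|\ge\delta)\ge\delta$ for some $\delta>0$ and all $g\in\mathcal K$.
\item[(b)] $\Pt$-a.s., $0<\vs_t<\infty$ for large $t$, $\vs_t\to0$, and $\sup_{s\le r}\|g_{t-s}\|/\vs_t\to0$ for every $r$.
\end{enumerate}
\end{fact}

\begin{proof}
The functions $g_u$, $u<0$, lie in a finite-dimensional space. If $g_0\neq0$, let $k$ be its lowest level. Then $e^{k\mu u}g_u$ is continuous and non-zero on $[0,\infty)$, and it tends to $f_k$. This proves (a).

By Fact \ref{f:Q}, $Q$ is finite, has unbounded support, and integrates $e^{2j\mu s}$ for $j\in K$. This gives the first two claims of (b). The last one is trivial if $g_0=0$. Otherwise $\|g_u\|\asymp e^{-k\mu u}$ for $u\ge0$, and $e^{2k\mu t}\vs_t^2\gtrsim\int_0^te^{2k\mu s}Q(ds)\to\infty$ because $k\notin K$.
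\end{proof}

\section{Proof of Theorem \ref{thm:quenched}}

Let $\chi_t(\theta)=\Em e^{i\theta A_t}$. We prove that, for each $r\ge1$ and all $\M$-measurable $\theta$,
\begin{equation}\label{eq:quenched}
\Em\big|\Et(e^{i\theta R_t}|\G_r)-\chi_t(\theta)\big|\le(|\theta|\vs_t+\theta^2\vs_t^2)\,o(1),
\end{equation}
where $o(1)$ does not depend on $\theta$ and tends to $0$ a.s.\ as $t\to\infty$.

Fix $t>r$. Put $Y_s=\ip{Z_s}{g_{t-s}}$ for $1\le s\le t$, and
\[
Y_s=Y_t-\sum_{k\in K}\big(e^{k\mu(s-t)}\ip{Z_s}{f_k}-\ip{Z_t}{f_k}\big),\qquad s>t.
\]
Then $Y_\infty=R_t$. Under $\Em$ the process $Y$ is an $L^2$-bounded martingale, described by Fact \ref{f:cond}(b) with $F_s=g_{t-s}$. Let
\[
\omega_s=\exp\Big(-\beta\theta^2\int_s^\infty\|g_{t-u}\|^2\frac{du}{m_u}\Big)\prod_{u>s}\av{e^{i\theta\rho_ug_{t-u}}}.
\]
This function is $\M$-measurable and of finite variation, with $|\omega_s|\le1$, $\omega_\infty=1$ and $\omega_0=\chi_t(\theta)$. Write $g=g_{t-s}$. By It\^o's formula and Fact \ref{f:cond}, $e^{i\theta Y_s}\omega_s$ is a martingale plus the integral of $e^{i\theta Y_{s-}}\omega_s$ against the following measure. Its absolutely continuous part is
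\[
\beta\theta^2\big(\|g\|^2-\Var_{Z_s}(g)\big)\,ds/m_s ,
\]
and at each jump time $s$ it has the atom
\[
\big\langle Z_{s-},\ee\big(\theta\rho_s(g-\ip{Z_{s-}}g)\big)\big\rangle-\av{\ee(\theta\rho_sg)} .
\]
We have $|\ee(z)-\ee(z')|\le|z-z'|(|z|+|z'|)$. So the modulus of this measure is at most a constant times $\theta^2Q(ds)$ times
\begin{equation}\label{eq:err}
|\ip{Z_{s-}}g|\,\ip{Z_{s-}}{|g|}+|\ip{Z_{s-}}F-\av F|,
\end{equation}
where $F$ is $g^2$ or $\ee(\theta\rho_sg)/(\theta\rho_s)^2$. In both cases $|F|\le g^2$.

By Fact \ref{f:cond}(c), the first term of \eqref{eq:err} has $\Em$-mean $\lesssim\eps_1(s)\|g\|^2$. Split $F$ according to whether $g^2\le D\|g\|^2$. The same fact bounds the mean of the second term by a constant times
\[
\|g\|^2\Big(D\,\eps_1(s)+\sup_{\hat g\in\mathcal K}\av{\hat g^21_{\hat g^2>D}}\Big).
\]
As $Q$ is finite, $\eps_1$ is bounded and tends to $0$. By Fact \ref{f:kernel}(a), the mean of \eqref{eq:err} is thus at most $\|g\|^2\delta(s)$, where $\delta$ is bounded, tends to $0$, and does not depend on $t$ or $\theta$. Therefore
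\[
\Em\big|\Et(e^{i\theta R_t}|\G_r)-e^{i\theta Y_r}\omega_r\big|\lesssim\theta^2\int_r^\infty\|g_{t-s}\|^2\delta(s)\,Q(ds).
\]
Moreover
\[
\Em|e^{i\theta Y_r}\omega_r-\omega_0|\lesssim|\theta|\,\|g_{t-r}\|+\theta^2\int_{[0,r]}\|g_{t-s}\|^2Q(ds).
\]
Fact \ref{f:kernel}(b) now yields \eqref{eq:quenched}.

It follows that the conditional characteristic functions of $R_t/\vs_t$ and $A_t/\vs_t$ are at a distance in $L^1(e^{-\theta^2}d\theta)$ which tends to $0$ in probability. This distance metrizes weak convergence, and the laws of $A_t/\vs_t$, having mean $0$ and variance $1$, lie in a compact set. The theorem follows. \qed

\medskip
We record a consequence. By uniform integrability there is $\theta_0>0$ with $|\av{e^{izg}}|\le e^{-z^2/4}$ for $|z|\le\theta_0$ and $g\in\mathcal K$. Hence $|\chi_t(\theta_0/\vs_t)|\le e^{-\theta_0^2/4}$. By \eqref{eq:quenched}, for some constant $\delta>0$,
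\begin{equation}\label{eq:anti}
\Pt\big(|R_t|>\delta\vs_t\,\big|\,\M\big)\ge\delta\quad\text{with $\Pt$-probability tending to }1.
\end{equation}

\section{Proof of Theorem \ref{thm:class}(a)}

We now remove the conditioning. For $g\in L^2(\varphi)$ put $\Psi(g)=-\beta\|g\|^2+\int\av{\ee(yg)}\pi(dy)$. Define
\[
G_{t,s}=\frac{c(t)}{c(s)}\,g_{t-s},\qquad\Phi_t(\theta)=\int_0^\infty c(s)\Psi(\theta G_{t,s})\,ds,\qquad\Theta_t(b)=\int_0^\infty c(s)\,h\Big(\frac{\|G_{t,s}\|}b\Big)ds.
\]
By \eqref{eq:moment}, $\Theta_t(b)$ is finite. It is continuous in $b$ and decreases to $0$ as $b\to\infty$.

For centered $g,g'$ put $d^2=\|g-g'\|(\|g\|+\|g'\|)$. Then $|\av{\ee(yg)-\ee(yg')}|\le2\wedge y^2d^2$, so
\begin{equation}\label{eq:lip}
|\Psi(g)-\Psi(g')|\le2h(d),\qquad|\Psi(g)|\le2h(\|g\|).
\end{equation}
Together with $\int_0^1(1-\cos\theta z)d\theta\asymp z^2\wedge1$ and Fact \ref{f:kernel}(a), this gives
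\begin{equation}\label{eq:comp}
|\Phi_t(\theta/b)|\le2\Theta_t(b/|\theta|),\qquad\Theta_t(b)\asymp-\int_0^1\Re\Phi_t(\theta/b)\,d\theta .
\end{equation}
In particular $\Phi_t$ is the exponent of an infinitely divisible law. Since $\|g_u\|\asymp1$ on at least one of the intervals $(0,1)$ and $(-1,0)$, we also have
\begin{equation}\label{eq:window}
c(t)h(1/b)\lesssim\Theta_t(b),\qquad t\ge1.
\end{equation}

\begin{lem}\label{l:annealed}
Assume that $m_t\vs_t/b_t$ is tight under $\Pt$ and that $\Theta_t(b_t)$ is bounded. Then
\begin{equation}\label{eq:early}
\sup_{s\le r}\|G_{t,s}\|/b_t\to0\quad\text{for every }r.
\end{equation}
Let $\theta,\eta_t\in\R$, with $\eta_t=0$ unless $c(t)=e^{\alpha t}$. Put
\[
\ell_t(s)=-\eta_te^{\alpha(t-s)}1_{s>t},\qquad\Lambda_t(s)=\Psi\big(\theta G_{t,s}/b_t+\ell_t(s)\big).
\]
Suppose that $\int_0^\infty c|\Lambda_t|\,ds$ is bounded, which is automatic if $\eta_t=0$. Then for every bounded $\F_\infty$-measurable $\Upsilon$,
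\[
\Et\Big[\Upsilon e^{i\theta S_t/b_t+i\eta_t(m_t-e^{\alpha t}V)}\Big]-\Et\Big[\Upsilon e^{V\int_0^\infty c\Lambda_t\,ds}\Big]\to0 .
\]
The same holds along any sequence $t_n\to\infty$.
\end{lem}

\begin{proof}
The claim \eqref{eq:early} follows from Fact \ref{f:kernel}(b) and $m_t/c(t)\to V>0$.

We may assume that $\Upsilon$ is $\F_{r_0}$-measurable, with $r_0\ge1$. The variable $m_t-e^{\alpha t}V$ is $\M$-measurable. So \eqref{eq:quenched} lets us replace $e^{i\theta S_t/b_t}$ by $\Em e^{i\theta m_tA_t/b_t}$. For $r\ge r_0$ put
\[
A^r_t=\sum_{s>r}\Delta m_s\,G_{t,s}(\xi_s)+\Big(2\beta\int_r^\infty m_s\|G_{t,s}\|^2ds\Big)^{1/2}\mathsf n .
\]
We have $m_tg_{t-s}/m_s=(1+o(1))G_{t,s}$ as $s,t\to\infty$. With Fact \ref{f:kernel}(b) this gives
\[
\lim_{r\to\infty}\limsup_{t\to\infty}\ \Em(m_tA_t-A_t^r)^2/(m_t\vs_t)^2=0\quad\text{a.s.}
\]
So we may further replace $m_tA_t$ by $A^r_t$, provided that we let $r\to\infty$ after $t\to\infty$.

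For $t>r$ and $u\ge r$ let
\[
\mathcal E_u=\exp\Big(i\int_r^u\ell_t(s)M(ds,\R^d)-\frac{\beta\theta^2}{b_t^2}\int_r^um_s\|G_{t,s}\|^2ds\Big)\prod_{r<s\le u}\av{e^{i\theta\Delta m_sG_{t,s}/b_t}}.
\]
By \eqref{eq:green}, $\mathcal E_\infty=e^{i\eta_t(m_t-e^{\alpha t}V)}\,\Em e^{i\theta A^r_t/b_t}$ on $Ext^c$. Since $G_{t,s}$ is centered, It\^o's formula shows that $\mathcal E_u\exp(-\int_r^um_s\Lambda_t(s)ds)$ is an $(\F_u)$-local martingale under $\PP$.

Let $C$ bound $\int c|\Lambda_t|\,ds$. Put $V_r=m_r/c(r)$ and
\[
B=\{m_r>1,\ V_r\le D\},\qquad\tau=\inf\{s>r:|m_s/c(s)-V_r|>\eps\}.
\]
On $B$ the local martingale stopped at $\tau$ is bounded by $e^{(D+\eps)C}$. Hence
\[
\E\Big[\Upsilon1_B\,\mathcal E_\tau\,e^{V_r\int_r^\infty c\Lambda_tds-\int_r^\tau m\Lambda_tds}\Big]=\E\Big[\Upsilon1_B\,e^{V_r\int_r^\infty c\Lambda_tds}\Big].
\]
On $\{\tau=\infty\}$ the exponent on the left has modulus at most $\eps C$, and $\PP(\tau<\infty)\to0$ as $r\to\infty$. On the right, $\Re\Lambda_t\le0$, $\int_0^rc\Lambda_tds\to0$ by \eqref{eq:early}, and $V_r\to V$. Finally $\PP(B\triangle Ext^c)\to0$ as $r\to\infty$ and then $D\to\infty$. Let $t\to\infty$, $r\to\infty$, $\eps\to0$ and $D\to\infty$, in this order.
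\end{proof}

\begin{prop}\label{p:crit}
\begin{enumerate}
\item[(a)] The family $S_t/b_t$ is tight under $\Pt$ if and only if
\[
\lim_{D\to\infty}\limsup_{t\to\infty}\Theta_t(Db_t)=0.
\]
In this case $m_t\vs_t/b_t$ is tight and $\Theta_t(b_t)$ is bounded.
\item[(b)] The function $f$ obeys the CLT with norming $b_t$ if and only if $\Phi_t(\theta/b_t)$ converges pointwise to a continuous function $\Phi\not\equiv0$. The conditional characteristic function of the limit given $V$ is then $e^{V\Phi(\theta)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Assume the condition on $\Theta_t$. Then $\Theta_t(b_t)\le D^2\Theta_t(Db_t)$ is bounded. Put $l_s=\|G_{t,s}\|/(Db_t)$. The increasing process
\[
2\beta\int_0^\cdot l_s^2m_s\,ds+\sum_{s\le\cdot}\big((l_s\Delta m_s)^2\wedge1\big)
\]
has compensator at most $\sup_s(m_s/c(s))\,\Theta_t(Db_t)$. By Lenglart's inequality, for large $D$ and $t$ its limit is less than $1$ with probability close to $1$. On that event the truncation is inactive. On $Ext^c$ the untruncated limit is comparable to $(m_t\vs_t/Db_t)^2$, with random constants independent of $t$ and $D$. So $m_t\vs_t/b_t$ is tight, and by Theorem \ref{thm:quenched} so is $S_t/b_t$.

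Conversely, let $S_t/b_t$ be tight. By \eqref{eq:anti}, $m_t\vs_t/b_t$ is tight. If the condition failed, there would be $\delta>0$ and $t_n,D_n\to\infty$ with $\Theta_{t_n}(D_nb_{t_n})\ge\delta$. Increasing $D_n$, we may assume equality. Apply Lemma \ref{l:annealed} to $b_n'=D_nb_{t_n}$. As $S_{t_n}/b'_n\to0$ in probability, it gives $\Re\Phi_{t_n}(\theta/b_n')\to0$ for all $\theta$. By \eqref{eq:comp} and bounded convergence, $\Theta_{t_n}(b_n')\to0$, a contradiction.

(b) Suppose $\Phi_t(\cdot/b_t)\to\Phi$. By L\'evy's continuity theorem the convergence is locally uniform, so \eqref{eq:comp} gives the condition of (a). Now use Lemma \ref{l:annealed} with $\Upsilon$ a function of $V$.

Conversely, if $f$ obeys the CLT, then by (a) and \eqref{eq:comp} the laws with exponents $\Phi_t(\cdot/b_t)$ are tight. For any subsequential limit $\Phi$, the lemma identifies $e^{V\Phi(\theta)}$ as the conditional characteristic function of the limit. This determines the continuous function $\Phi$, since $\Phi(0)=0$.
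\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(a)]
Let $\Phi$ be as in Proposition \ref{p:crit}(b). If $\Re\Phi\equiv0$, then $\Phi\equiv0$ by \eqref{eq:comp}. So $\Phi$ is the exponent of a non-degenerate law.

Fix $u>0$. The function $\tilde c(s)=e^{-\alpha u}c(s+u)$ satisfies $\tilde c/c\to1$ and $\tilde c'/\tilde c\to\alpha$. Proposition \ref{p:crit} therefore holds with $\tilde c$ in place of $c$, with the same $V$ and $\Phi$. This reads
\[
e^{-\alpha u}\int_u^\infty c(s)\Psi(\theta G_{t+u,s}/b_t)\,ds\to\Phi(\theta).
\]
For $s\le u\le t$ we have $\|G_{t+u,s}\|\lesssim\|G_{t,s}\|$, so the integral over $[0,u]$ tends to $0$ by \eqref{eq:early}. Thus $\Phi_{t+u}(\theta/b_t)\to e^{\alpha u}\Phi(\theta)$, whereas $\Phi_{t+u}(\theta/b_{t+u})\to\Phi(\theta)$.

By the convergence of types, $b_{t+u}/b_t\to\varrho(u)\in(0,\infty)$ and $e^{\alpha u}\Phi(\theta)=\Phi(\varrho(u)\theta)$. Hence $\Phi$ is strictly stable of some index $p\in(0,2]$. Using \eqref{eq:comp} we get
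\begin{equation}\label{eq:scale}
b_{t+u}/b_t\to e^{\alpha u/p},\qquad\Theta_t(b_t/\theta)\asymp\theta^p\quad\text{for }\theta>0,\ t\ge t_0(\theta),
\end{equation}
with constants independent of $\theta$. Finally $\vs_t\to0$ implies $S_t/c(t)\to0$ in probability. So $b_t=o(c(t))$, which forces $p\ge1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:slow} and \ref{thm:crit}}

We start with a domination estimate. Let $H$ be regularly varying at $0$ with index $p$, with $h\lesssim H$ near $0$, and let $c(t)H(1/b_t)\to1$. Suppose that
\begin{equation}\label{eq:gap}
\|e^{\alpha u}g_u\|\lesssim e^{\alpha u/p-\delta|u|},\qquad u\in\R,
\end{equation}
for some $\delta>0$. This holds if the non-zero components $f_j$, $j\ge1$, satisfy $q_j<p$ for $j\in K$ and $q_j>p$ for $j\notin K$. Then, for large $t$ and some $\delta'>0$,
\begin{equation}\label{eq:dom}
c(t-u)\,h(\|G_{t,t-u}\|/b_t)\lesssim e^{-\delta'|u|},\qquad u\le t.
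\end{equation}
Indeed, for any $\eps>0$ the ratio $c(t-u)/c(t)$ lies between constant multiples of $e^{-\alpha u\mp\eps|u|}$. So $\|G_{t,t-u}\|\lesssim x:=e^{\alpha u/p-(\delta-\eps)|u|}$. Since $b_t=e^{(\alpha/p+o(1))t}$, the ratio $x/b_t$ is small uniformly in $u\le t$. Potter's bound gives $H(x/b_t)\lesssim x^pe^{\eps|u|}H(1/b_t)$, and \eqref{eq:dom} follows for small $\eps$.

Next, for a centered $g$ and a constant $\ell$,
\begin{equation}\label{eq:cross}
|\Psi(g+\ell)-\Psi(g)-\Psi(\ell)|=\Big|\int(e^{i\ell y}-1)(\av{e^{iyg}}-1)\pi(dy)\Big|\le4\sqrt{h(|\ell|)h(\|g\|)}.
\end{equation}
If $h$ is regularly varying with index $p>1$, Karamata's theorem gives $|\Psi(\ell)|\lesssim h(|\ell|)$ for $|\ell|\le1$.

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Let $\pi_\lambda$ be the image of $\pi$ under $y\mapsto\lambda y$. By the monotone density theorem, $\bar\pi(x)/h(1/x)\to(2-p)/2$. Hence, as $\lambda\to0$, the probability measures
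\[
h(\lambda)^{-1}\big(2\beta\lambda^2\delta_0(dz)+(z^2\wedge1)\pi_\lambda(dz)\big)
\]
converge weakly to $\frac{p(2-p)}2(z^2\wedge1)z^{-1-p}dz$ if $p<2$, and to $\delta_0$ if $p=2$.

The function $\av{\ee(zg)}/(z^2\wedge1)$ is continuous on $[0,\infty)$, with value $-\|g\|^2/2$ at $0$. It is bounded if $g$ is centered. In general it is $O(z)$ at infinity, hence uniformly integrable if $p>1$, by Karamata's theorem. Therefore $\Psi(\lambda g)/h(\lambda)\to\Gamma_p(g)$.

Take $b_t=a(c(t))$. By \eqref{eq:moment}, $K$ contains all levels with $q_j<p$ and none with $q_j>p$. So \eqref{eq:dom} holds with $H=h$. By \eqref{eq:lip} and dominated convergence,
\[
\Phi_t(\theta/b_t)=\int_{-\infty}^tc(t-u)\Psi(\theta G_{t,t-u}/b_t)\,du\to\int_\R e^{-\alpha u}\Gamma_p(\theta e^{\alpha u}g_u)\,du .
\]
The limit is strictly $p$-stable and non-zero. Apply Proposition \ref{p:crit}(b), and note that $a(m_t)/b_t\to V^{1/p}$.

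If $p>1$, then $c(t)=e^{\alpha t}$ and the kernel $1_{u<0}$ also satisfies \eqref{eq:gap}. By \eqref{eq:cross}, dominated convergence applies to $\int c\Lambda_t\,ds$ with $\eta_t=\eta/b_t$. Lemma \ref{l:annealed} gives the joint statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Write $I=I_k$ and $H(\lambda)=\lambda^pI(1/\lambda)$. Since $|I(2x)-I(x)|\gtrsim x^ph(1/x)$, slow variation of $I$ gives $h=o(H)$ at $0$. So $c(t)=e^{\alpha t}$, and all levels $j<k$ are fast. No level $j>k$ is fast, since otherwise $k\in K$ and $I(x)\lesssim x^{p-q_j}$.

Take $b=b_t=a_k(e^{\alpha t})$, so that $e^{\alpha t}H(1/b)\to1$. If $f-f_k$ is not constant, it satisfies \eqref{eq:gap}. The left side of \eqref{eq:dom} then tends to $0$ for each $u$, as $h=o(H)$. So $\Theta_t(b_t)\to0$ for $f-f_k$. By Proposition \ref{p:crit}(a) and Lemma \ref{l:annealed}, the contribution of $f-f_k$ to $S_t/b_t$ tends to $0$. We may thus assume $f=f_k$.

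Put $B=be^{-\alpha t/p}$, so that $B^p\sim I(b)$. The substitution $\lambda=e^{\alpha(t-s)/p}/b$ gives
\begin{equation}\label{eq:critPhi}
\Phi_t(\theta/b)=\frac p\alpha\,B^{-p}\int_{\lambda_1}^{\lambda_2}\Psi(\pm\theta\lambda f_k)\lambda^{-1-p}d\lambda ,
\end{equation}
where $(\lambda_1,\lambda_2)=(1/b,1/B)$ if $k\notin K$, and $(\lambda_1,\lambda_2)=(0,1/b)$ if $k\in K$. We claim that, for a centered polynomial $g$ and $0<\lambda_1<\lambda_2$,
\begin{equation}\label{eq:aver}
\Big|\int_{\lambda_1}^{\lambda_2}\big(\Psi(\lambda g)-\Gamma_p(g)h(\lambda)\big)\lambda^{-1-p}d\lambda\Big|\lesssim\lambda_1^{-p}h(\lambda_1)+\lambda_2^{-p}h(\lambda_2).
\end{equation}

The terms containing $\beta$ cancel if $p=2$, and contribute $O(\beta\lambda_2^{2-p})$ otherwise. The remaining terms give $\int y^p(\mathcal D(\lambda_1y)-\mathcal D(\lambda_2y))\pi(dy)$, where
\[
\mathcal D(z)=\int_z^\infty D(v)v^{-1-p}dv,\qquad D(v)=\av{\ee(vg)}-\Gamma_p(g)(v^2\wedge1).
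\]
We have $|D(v)|\lesssim v^2\wedge1$. If $p<2$, then $\mathcal D(0)=0$ by the definition of $\Gamma_p$. If $p=2$, then $D(v)=O(v^3)$ at $0$. In both cases $|\mathcal D(z)|\lesssim z^{-p}(z^2\wedge1)$, which proves \eqref{eq:aver}.

If $k\notin K$, then $B\to\infty$. The main term of \eqref{eq:critPhi} is $\frac p\alpha\Gamma_p(\theta f_k)B^{-p}(I(b)-I(B))$, and $I(B)=o(B^p)$. The error is $\lesssim B^{-p}b^ph(1/b)+h(1/B)\to0$. If $k\in K$, let $\lambda_1\to0$ in \eqref{eq:aver}, noting that $\lambda_1^{-p}h(\lambda_1)=o(I(1/\lambda_1))\to0$. The main term is $\frac p\alpha\Gamma_p(-\theta f_k)B^{-p}I(b)$, and the error is $\lesssim B^{-p}b^ph(1/b)\to0$. In both cases $\Phi_t(\theta/b)\to\frac p\alpha\Gamma_p(\pm\theta f_k)$, and we conclude by Proposition \ref{p:crit}(b).

For the joint statement use Lemma \ref{l:annealed} with $\eta_t=\eta/a(e^{\alpha t})$. It suffices to show that the cross term \eqref{eq:cross} is negligible. It vanishes if $k\notin K$. If $k\in K$, then uniformly in $s>t$, with $\lambda=e^{\alpha(t-s)/p}/b$,
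\[
e^{\alpha s}h(\lambda)=B^{-p}\lambda^{-p}h(\lambda)=o(1)B^{-p}I(1/\lambda)\le o(1)B^{-p}I(b)\to0 .
\]
On the other hand $e^{\alpha s}h(|\ell_t(s)|)\lesssim e^{-\delta'(s-t)}$ by \eqref{eq:dom}. So the integral of the cross term against $e^{\alpha s}ds$ tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{thm:class}(b) and (c)}

Sufficiency in both parts is contained in Theorems \ref{thm:slow} and \ref{thm:crit}. We prove necessity.

\begin{proof}[Proof of (b)]
By Lyapunov's convexity theorem there is a function $f$ with values $\pm1$ such that $f_k=0$ for all $k\le\alpha/\mu$. For it,
\[
\omega(\lambda):=-\Psi(\lambda f)=\beta\lambda^2+\int(1-\cos\lambda y)\pi(dy).
\]
The norms $\|G_{t,s}\|$ are bounded, and vanish for $s>t$. With \eqref{eq:window} this gives $\Theta_t(b)\asymp c(t)h(1/b)$. The same holds for $f'=\T_\delta f$, $\delta\in(0,1)$, whose associated objects we mark with a prime.

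By assumption $f$ and $f'$ obey the CLT. By \eqref{eq:scale},
\begin{equation}\label{eq:hscale}
c(t)h(\theta/b_t)\asymp\theta^p\quad\text{for }\theta>0,\ t\ge t_0(\theta),
\end{equation}
and $c(t)h(1/b'_{t-\delta})\asymp1$. Hence $b'_{t-\delta}\asymp b_t$, and so $p'=p$. Now
\[
D_t(\theta):=\int_{t-\delta}^tc(s)\Psi(\theta G_{t,s})\,ds=\Phi_t(\theta)-\Phi'_{t-\delta}\Big(\frac{c(t)}{c(t-\delta)}\theta\Big).
\]
The real parts of the two limiting exponents are multiples of $|\theta|^p$. Therefore
\[
\Re D_t(\theta/b_t)-\theta^p\Re D_t(1/b_t)\to0\quad\text{locally uniformly in }\theta\ge0 .
\]

For $s\in[t-\delta,t]$ we have $\|G_{t,s}-f\|+|c(s)/c(t)-1|\le\eps_\delta$, where $\eps_\delta\to0$ as $\delta\to0$. By \eqref{eq:lip} and \eqref{eq:hscale}, for each $T$,
\[
\limsup_{t\to\infty}\ \sup_{0\le\theta\le T}\big|\delta^{-1}D_t(\theta/b_t)+c(t)\omega(\theta/b_t)\big|\le C_T\,\eps_\delta^{p/2}.
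\]
Letting $\delta\to0$, we get $c(t)\big(\omega(\theta/b_t)-\theta^p\omega(1/b_t)\big)\to0$ locally uniformly in $\theta\ge0$.

Since $c(t)\int_0^1\omega(\theta/b_t)d\theta\asymp c(t)h(1/b_t)\asymp1$, it follows that $c(t)\omega(1/b_t)\asymp1$. So $\omega(\theta/b_t)/\omega(1/b_t)\to\theta^p$ locally uniformly. As $b_{n+1}/b_n\to e^{\alpha/p}$ along the integers, $\omega$ is regularly varying at $0$ with index $p$.

Thus the symmetric infinitely divisible laws with exponents $-\omega(\lambda\,\cdot)/\omega(\lambda)$ converge to a stable law as $\lambda\to0$. For these laws, the Gaussian variance plus the integral of $z^2\wedge1$ against the L\'evy measure equals $h(\lambda)/\omega(\lambda)$. By the convergence theorem for infinitely divisible laws \cite[Chapter XVII]{F}, it has a positive finite limit. So $h$ is regularly varying.
\end{proof}

\begin{proof}[Proof of (c)]
Let $f$ obey the CLT with $p=2$. By \eqref{eq:window} and \eqref{eq:scale}, $h(\lambda)\le\lambda^{2-o(1)}$ as $\lambda\to0$. So $c(t)=e^{\alpha t}$ and $K=\{k:q_k<2\}$. The L\'evy measure of $\Phi_t(\cdot/b_t)$ gives vanishing mass to $\{|z|>\eps\}$. By Fact \ref{f:kernel}(a), for every $\eps>0$,
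\begin{equation}\label{eq:lind}
\int_0^\infty e^{\alpha s}\,\bar\pi\big(\eps b_t/\|G_{t,s}\|\big)\,ds\to0 .
\end{equation}
In particular $e^{\alpha t}\bar\pi(b_t)\to0$. We write $b=b_t$ and estimate $\Theta_t(b)\asymp1$ from above.

For $s>t$, either $G_{t,s}=0$, or $\|G_{t,s}\|\asymp e^{\alpha(t-s)/q}$ with some $q<2$. In the latter case, integrating by parts, these $s$ contribute to $\Theta_t(b)$ at most a constant times
\[
e^{\alpha t}b^{-q}\int_b^\infty U(y)y^{q-3}dy\lesssim e^{\alpha t}h(1/b)+e^{\alpha t}b^{-q}\int_b^\infty y^{q-1}\bar\pi(y)dy .
\]
The last term tends to $0$ by \eqref{eq:lind}.

Suppose that $f$ has no component with $q_k=2$. For $s\le t$ we then have $\|G_{t,s}\|\lesssim e^{(\alpha/2-\delta)(t-s)}$ with some $\delta\in(0,\alpha/2)$. So these $s$ contribute $\lesssim e^{\alpha t}h(1/b)$. Hence $e^{\alpha t}h(1/b_t)\gtrsim1$, and $\bar\pi(b_t)=o(h(1/b_t))$. Since $b_{n+1}/b_n\to e^{\alpha/2}$, monotonicity gives $\bar\pi(x)=o(h(1/x))$ as $x\to\infty$. This says $xU'(x)=o(U(x))$, so $U$ is slowly varying.

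Suppose now that $q_k=2$ and $f_k\neq0$. Then $\|G_{t,s}\|\asymp e^{\alpha(t-s)/2}$ for $s\le t$, and $B:=be^{-\alpha t/2}\to\infty$ by \eqref{eq:early}. With $y=Be^{\alpha s/2}$, these $s$ contribute $\asymp B^{-2}\int_B^bU(y)dy/y$. Also $e^{\alpha t}h(1/b)=B^{-2}U(b)\lesssim B^{-2}I_k(b)$. Therefore $B^2\lesssim I_k(b)$.

The same substitution in \eqref{eq:lind} gives $U(b)-U(B)=2\int_B^by\bar\pi(y)dy=o(B^2)$, and $U(B)=B^2h(1/B)=o(B^2)$. So $U(b_t)=o(I_k(b_t))$. As before, $xI_k'(x)=U(x)=o(I_k(x))$, and $I_k$ is slowly varying.
\end{proof}

\section{Proof of Theorem \ref{thm:fast}}\label{sec:fast}

Put $\gamma=\alpha-\kappa\mu$. Suppose that $\kappa\notin K$, so that $f$ has no fast component, and that $S_t/e^{\gamma t}$ is tight. Proposition \ref{p:crit}(a) and \eqref{eq:window} give $c(t)h(e^{-\gamma t})\lesssim1$. So $\gamma>0$ and $h(\lambda)\le\lambda^{\alpha/\gamma-o(1)}$, whence $c(t)=e^{\alpha t}$. But then $\|G_{t,0}\|\asymp e^{\gamma t}$, contradicting \eqref{eq:early}.

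Now let $\kappa\in K$ and $f'=f-f_0-f_\kappa$. By Fact \ref{f:mart}, $e^{-\gamma t}\ip{X_t}{f_\kappa}\to VN(f_\kappa)$ a.s. If $N(f_\kappa)$ were a.s.\ zero, the martingale defining it would vanish for $t\ge1$, contradicting \eqref{eq:anti} for $f_\kappa$. By Fact \ref{f:Q},
\begin{equation}\label{eq:sum}
e^{2\kappa\mu t}\eps_{\kappa+1}(t)^2=e^{-2\mu t}+\int_{[0,t]}e^{-2\mu(t-r)}e^{2\kappa\mu r}Q(dr)
\end{equation}
tends to $0$ and is summable over integers $t$. Fact \ref{f:cond}(c) then gives $e^{-\gamma t}\ip{X_t}{f'}\to0$ in probability.

It remains to prove that this convergence is almost sure for $f\in\mathcal C$. Put $F_u=\T^\alpha_uf'$. By Mehler's formula there is a polynomial $w\ge1$ with $|F_u|+u|\partial_uF_u|\le w$ for $0<u\le2$. By right-continuity it suffices to consider rational $t\in[n+1,n+2]$, for which
\begin{equation}\label{eq:split}
\ip{X_t}{f'}=\ip{X_n}{F_{t-n}}+\int_n^t\!\!\int F_{t-s}\,dM .
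\end{equation}
We have
\[
\sup_{1\le u\le2}\ip{Z_n}{F_u}^2\lesssim\ip{Z_n}{F_1}^2+\int_1^2\ip{Z_n}{\partial_uF_u}^2du.
\]
By Fact \ref{f:cond}(c) and the summability of \eqref{eq:sum}, the first term of \eqref{eq:split} is a.s.\ $o(e^{\gamma n})$, uniformly in $t$.

\emph{Localization.} For an eigenfunction $P$ of positive level, Doob's inequality gives
\[
\sum_{n\ge1}\Em\sup_{n\le s\le n+1}\ip{Z_s}P^2\lesssim\sum_n\eps_1(n)^2<\infty.
\]
So $\sup_s\ip{Z_s}{w^4}<\infty$ on $Ext^c$. We may therefore stop $M$ when $\ip{X_s}{w^4}$ first exceeds $De^{\alpha s}$, for a fixed $D$, and work under $\PP$. Put $\omega_n=e^{\alpha n}h(e^{-\gamma n})$. By \eqref{eq:moment}, $\sum\omega_n<\infty$. We measure a jump $y\delta_x$ in $[n,n+2]$ by $z=e^{-\gamma n}y$, and set $z=0$ for the continuous part.

\emph{Large jumps.} The expected number of jumps with $z>1$ is $\lesssim\omega_n$, so eventually there are none. Their compensator contributes to \eqref{eq:split}, after division by $e^{\gamma n}$, at most a constant times
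\[
e^{(\alpha-\gamma)n}\int_{y>e^{\gamma n}}y\,\pi(dy)\le\int_{y>e^{\gamma n}}y^{q_\kappa}\pi(dy)\to0 .
\]

\emph{Small jumps.} Let $M_n$ be $e^{-\gamma n}$ times the part of $M$ on $[n,n+2]$ with $z\le1$. Let $0<v\le2$. Let $L$ be the integral against $M_n$ of a function bounded by $w(x)1_{z\le v}$, and let $\operatorname{osc}_vL=\sup_{|t-t'|\le v}|L_t-L_{t'}|$. Apply the Burkholder-Rosenthal inequality on $O(1/v)$ intervals of length $v$. It gives
\begin{equation}\label{eq:osc}
\E(\operatorname{osc}_vL)^4\lesssim v^{-1}\big((v\omega_n)^2+v^3\omega_n\big)\lesssim v\,\omega_n .
\end{equation}
We decompose the integrand, with $u=t-s$, as
\[
F_u=F_2-\int_0^21_{v>u}1_{v>z}\,\partial_vF_v\,dv+(F_u-F_z)1_{u<z}.
\]
For the integral of each term against $M_n$, we bound the $L^4$ norm of the supremum over $t$.

The first term gives $\lesssim\omega_n^{1/4}$, by \eqref{eq:osc} with $v=2$.

By the stochastic Fubini theorem, the second term gives $-\int_0^2(L^v_t-L^v_{(t-v)\vee n})\,dv/v$, where $L^v$ has integrand $v\,\partial_vF_v\,1_{z<v}$. By \eqref{eq:osc} the norm is $\lesssim\int_0^2(v\omega_n)^{1/4}dv/v\lesssim\omega_n^{1/4}$.

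The third term is bounded by $2w(x)1_{t-s<z}$. Its compensator is therefore $\lesssim e^{\alpha n}\int_{z\le1}z^2\pi(dy)\le\omega_n$. Let $L^{(j)}$ have integrand $w(x)1_{2^{-j-1}<z\le2^{-j}}$. The sum over the jumps is at most a constant times
\[
\sum_{j\ge0}\Big(\operatorname{osc}_{2^{-j}}L^{(j)}+2^{-j}e^{\alpha n}\int_{2^{-j-1}<z\le2^{-j}}z\,\pi(dy)\Big).
\]
By \eqref{eq:osc} its norm is $\lesssim\sum_j(2^{-j}\omega_n)^{1/4}+\omega_n\lesssim\omega_n^{1/4}$.

Altogether $\E\sup_t\big|\int_n^t\!\int F_{t-s}\,dM_n\big|^4\lesssim\omega_n$, which is summable. This completes the proof. \qed

\section*{Appendix}

\begin{proof}[Proof of Fact \ref{f:norming}]
We follow \cite{G}. We have $\E e^{-\theta m_t}=e^{-m_0v_t(\theta)}$, where $\partial_tv=-\psi(v)$ and $v_0=\theta$. Let $\lambda^*=\sup\{\lambda:\psi(\lambda)<0\}\in(0,\infty]$, and recall that $\PP(Ext)=e^{-m_0\lambda^*}$.

Choose a solution $(\eta_t)_{t\in\R}$ of $\eta'=\psi(\eta)$ with values in $(0,\lambda^*)$. It decreases from $\lambda^*$ to $0$. Put $c=1/\eta$, so that $c'/c=-\psi(\eta)/\eta\to\alpha$. Since $v_t(\eta_{t+s})=\eta_s$, the process $e^{-\eta_tm_t}$ is a martingale. Hence $m_t/c(t)\to V\in[0,\infty]$ a.s., and
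\[
\E\exp(-e^{-\alpha s}V)=e^{-m_0\eta_s}.
\]
Letting $s\to\pm\infty$ gives $V<\infty$ and $\PP(V=0)=\PP(Ext)$. Clearly $Ext\subset\{V=0\}$, so the two events coincide a.s.

Finally, $\log(c(t)e^{-\alpha t})$ has derivative $-(\psi(\eta_t)+\alpha\eta_t)/\eta_t$. This is integrable on $[0,\infty)$ exactly when $\int_0^1(\psi(\lambda)+\alpha\lambda)\lambda^{-2}d\lambda<\infty$, which is the $L\log L$ condition.
\end{proof}

\end{document}
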